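\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\gp}{{\rm gp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Mangc}{\mathbf{Man^{gc}}}
\newcommand{\Mangcin}{\mathbf{Man^{gc}_{in}}}
\newcommand{\cMangc}{\mathbf{\check Man^{gc}}}
\newcommand{\cMangcin}{\mathbf{\check Man^{gc}_{in}}}
\newcommand{\bT}{{}^bT}
\newcommand{\bN}{{}^b\tilde N}
\newcommand{\bd}{{}^b{\rm d}}
\newcommand{\tM}{\tilde M}

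\begin{document}
\title{A short proof of the fibre product theorem\\ for manifolds with generalized corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce proved that b-transverse fibre products exist in the category $\Mangcin$ of manifolds with generalized corners and interior maps, and are embedded submanifolds of the product. We give a short proof. After enlarging the monoid of a chart, the fibre product is a regular level set of a smooth function, and the ordinary inverse function theorem applies.

Joyce's companion theorem states that c-transverse fibre products exist in the category $\Mangc$ of all smooth maps, and commute with the corner functor. We show that this fails for the maps $x^2$ and $y_1^2y_2$. We prove that its topological assertions always hold, and that the remaining ones hold exactly when certain morphisms of monoids are surjective.
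\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

A {\it manifold with generalized corners}, or {\it g-corners}, looks locally like the space $X_P$ of monoid morphisms from a weakly toric monoid $P$ to $\bigl([0,\infty),\cdot\bigr)$. Joyce \cite{Joyc} introduced these spaces, and showed that they are much better suited to fibre products than manifolds with corners are. His main theorem \cite[Th.~4.27]{Joyc} says that b-transverse interior maps $g:X\to Z$, $h:Y\to Z$ have a fibre product $W$ in the category $\Mangcin$ of interior maps, and that $W$ is an embedded submanifold of $X\times Y$ of the expected dimension.

This paper gives a short proof of that theorem, in full. The method can be seen in a single equation.

\begin{ex}
Let $\theta:[0,\infty)^2\to\R$ be smooth, and consider $x=e^{\theta(x,y)}y$. In the interior this says that $\log(x/y)=\theta(x,y)$, but the left hand side is singular at the corner. So make $t=\log(x/y)$ a coordinate. On the new space $[0,\infty)\times\R\ni(y,t)$ the equation is $t-\theta(e^ty,y)=0$. This is smooth, with $t$-derivative $1$ along $y=0$, so the implicit function theorem solves it there.

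On monoids, we have enlarged $\N^2$ to $\N^2+\Z\cdot(1,-1)$.
\end{ex}

In general the equation $g=h$ says that certain ratios of monomials are equal to positive smooth functions. We adjoin these ratios and their inverses to the monoid $P$ of a chart on $X\times Y$, and saturate, obtaining a monoid $R$. On $X_R$ the equation becomes $\Phi=0$ for a smooth vector-valued function $\Phi$, and b-transversality says that $0$ is a regular value. One formula, \eqref{eq:star} below, then gives both the embedding and the universal property.

The proof in \cite{Joyc} first develops a local theory of immersions \cite[Th.~4.10, \S5.1]{Joyc}. It then puts transverse equations into binomial normal form, using generators and relations, a reduction to linearly independent exponents, and a matrix inversion \cite[Th.~4.15, \S5.2]{Joyc}. We need neither step. Our proof is \S\ref{s41} together with Lemmas \ref{lem:root} and \ref{lem:reg}. From \cite{Joyc} it takes only the definitions and their expressions in charts.

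Joyce's second theorem \cite[Th.~4.28]{Joyc} states that if $g,h$ are c-transverse then $W$ is also a fibre product in the category $\Mangc$ of all smooth maps, and its corners satisfy $C(W)\cong C(X)\times_{C(Z)}C(Y)$. {\it As stated, this is false}: Example \ref{ex:counter} is a counterexample in which every space has ordinary corners. We therefore prove a corrected version, Theorem \ref{thm:c}. The description of $W$ as a set is always right, and the formula for $C(W)$ always holds as a homeomorphism. The other conclusions hold if and only if an explicit condition on monoids does.

Enlarging a monoid in this way is a standard device in logarithmic geometry. It is Kato's exactification of an immersion \cite[(4.10)]{Kato}, which underlies the log products of Kato and Saito \cite{KaSa}. Its counterpart for manifolds with boundary is Melrose's b-stretched product \cite[Ch.~4]{Melr}. What we add is that this device reduces Joyce's theorem to the inverse function theorem, together with the counterexample and the corrected statement. Remark \ref{rem:lit} discusses other earlier work.

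Section \ref{s2} recalls the definitions and proves two lemmas. The theorems and the counterexample are in \S\ref{s3}, and the proofs are in \S\ref{s4}.

\section{Manifolds with g-corners}
\label{s2}

\subsection{Monoids}
\label{s21}

\begin{dfn}
A {\it weakly toric monoid\/} is a finitely generated submonoid $P$ of a lattice which is {\it saturated\/} in the group $P^\gp$ it generates: if $p\in P^\gp$ and $np\in P$ for some $n\ge1$, then $p\in P$. Write $P^\times$ for its group of units, and call $P$ {\it toric\/} if $P^\times=0$. The {\it dual\/} is $P^\vee=\Hom(P,\N)\subseteq\Hom(P^\gp,\Z)$. A {\it face\/} of $P$ is a submonoid $F$ such that $p+q\in F$ implies $p,q\in F$, for $p,q\in P$.
\end{dfn}

We use the following standard facts on rational polyhedral cones, for which see \cite[\S1.2]{Fult} and \cite[Ch.~I]{Ogus}. Here $P$ is weakly toric and $F$ is a face of $P$.
\begin{itemize}
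\item[(M1)] (Gordan's Lemma.) If $A$ is a finitely generated submonoid of a lattice $\Lambda$, then so is $\{r\in\Lambda:nr\in A\text{ for some }n\ge1\}$.
\item[(M2)] There is a splitting $P=P_0\times P^\times$ with $P_0$ toric and $P^\times\cong\Z^d$.
\item[(M3)] $F$ is weakly toric, $P^\gp/F^\gp$ is torsion-free, and $F=\sigma^{-1}(0)$ for some $\sigma\in P^\vee$. The proper faces of $P^\vee$ are the sets $\{\rho:\rho(p)=0\}$ for $p\in P\setminus P^\times$.
\end{itemize}
If $\rho:P^\gp\to\Z$ is nonnegative on $F$, then $\rho+N\sigma$ is positive on $P\setminus F$ for large $N$, as one checks on generators. This gives:
\begin{itemize}
\item[(M4)] Restriction $P^\vee\to F^\vee$ is surjective. The elements $\rho\in P^\vee$ with $\rho^{-1}(0)=F$ generate the group $\Hom(P^\gp/F^\gp,\Z)$.
\end{itemize}

\subsection{Model spaces and smooth maps}
\label{s22}

\begin{dfn}
For $P$ weakly toric, let $X_P$ be the set of monoid morphisms $x:P\to\bigl([0,\infty),\cdot\bigr)$, and put $\lambda_p(x)=x(p)$. The functions $\lambda_p$, for $p$ in a finite generating set, identify $X_P$ with a closed subset of some $[0,\infty)^N$, and this gives the topology. The {\it support\/} of $x$ is the face $\supp x=\{p:x(p)>0\}$. The {\it interior\/} $X_P^\circ$ consists of the points with support $P$. On it $\lambda_p$ is defined for all $p\in P^\gp$.

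A real function on an open subset of $X_P$ is {\it smooth\/} if locally it has the form $\varphi(\lambda_{p_1},\ldots,\lambda_{p_N})$, with $\varphi$ smooth on an open subset of $\R^N$. It is {\it interior\/} if locally it has the form $e^u\lambda_p$ with $u$ smooth and $p\in P$. A map $f$ into $X_S$ is {\it interior\/} if $\lambda_s\circ f$ is interior for all $s\in S$. It is {\it smooth\/} if each $\lambda_s\circ f$ is locally either interior or zero.

An $n$-dimensional {\it manifold with g-corners\/} is a second countable Hausdorff space with a maximal atlas of charts in spaces $X_P$ with $\rank P^\gp=n$, whose transition maps are smooth. Smooth maps and interior maps give categories $\Mangc\supset\Mangcin$. Allowing components of different dimensions gives $\cMangc\supset\cMangcin$.
\end{dfn}

Suppose $x\in X_P$ has support $F$. Extend $\log x\vert_F$ to a morphism $v:P^\gp\to\R$, and take $\sigma\in P^\vee$ with $\sigma^{-1}(0)=F$. Then
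\begin{equation}
x_t(p)=e^{v(p)}t^{\sigma(p)},\qquad t>0,
\label{eq:curve}
\end{equation}
is a curve in $X_P^\circ$ tending to $x$ as $t\to0$. So the interior $X^\circ$ of any manifold with g-corners $X$ is dense.

We call a chart {\it centred at\/} $x$ if $\supp x=P^\times$. Such charts exist, because the open subset of $X_P$ where $\lambda_p>0$ for all $p\in F=\supp x$ is $X_{P+F^\gp}$. In a centred chart, (M2) gives $X_P=X_{P_0}\times\R^d$ and $x\in\{\delta_0\}\times\R^d$, where $\delta_0\in X_{P_0}$ is the point with support $0$.

\begin{lem}
\label{lem:root}
{\bf(a)} In a chart centred at $x$, every germ at $x$ of an interior function is $e^u\lambda_p$ for a unique $p\in P_0$ and a unique smooth germ $u$.

{\bf(b)} Let $c,c'$ be interior functions on a manifold with g-corners $T$, and let $n\ge1$. If $(c/c')^n$ extends from $T^\circ$ to an interior function on $T$, then so does $c/c'$.
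\end{lem}

\begin{proof}
(a) Existence holds because $\log\lambda_p$ is smooth for $p\in P^\times$. Along the curve \eqref{eq:curve}, $e^u\lambda_p$ vanishes to order exactly $\sigma(p)$. So the germ determines $\sigma(p)$ whenever $\sigma^{-1}(0)=P^\times$, and hence determines $p$ by (M4). It then determines $u$ by density.

(b) Work in a chart centred at a given point. Let $p,p',q\in P_0$ be the exponents of $c$, $c'$ and the extension of $(c/c')^n$. By (a) we have $np=np'+q$. Hence $p-p'\in P_0$ by saturation, and $c/c'$ has the form $e^u\lambda_{p-p'}$ near the point.
\end{proof}

\subsection{B-tangent spaces, corners and embeddings}
\label{s23}

We recall the constructions of \cite[\S3.4--\S3.6]{Joyc} in a chart $U\subseteq X_P$ on $X$. The reader may take these formulae as definitions.

\begin{dfn}
The {\it b-tangent space\/} at $x\in U$ is $\bT_xX=\Hom(P^\gp,\R)$. An element $v$ acts on $X_P$ by $(e^vx)(p)=e^{v(p)}x(p)$, and on smooth functions by
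\begin{equation*}
\bd u\vert_x(v)=\tfrac{{\rm d}}{{\rm d}t}\,u(e^{tv}x)\big\vert_{t=0}.
\end{equation*}
Put $\tM_xX=\{\rho\in P^\vee:\rho\vert_{\supp x}=0\}$, and let $\bN_xX\subseteq\bT_xX$ be its real span. If an interior map $f$ into $X_S$ is given near $x$ by $\lambda_s\circ f=e^{u_s}\lambda_{\alpha(s)}$, then
\begin{equation}
\bT_xf(v)(s)=v(\alpha(s))+\bd u_s\vert_x(v),\qquad \tM_xf(\rho)(s)=\rho(\alpha(s)),
\label{eq:diff}
\end{equation}
and $\bN_xf$ is the linear extension of $\tM_xf$.
\end{dfn}

\begin{dfn}
For a face $F$ of $P$, identify $X_F$ with the subset of $X_P$ where $\lambda_p=0$ for all $p\notin F$. Over $U$, the {\it corners\/} $C(X)=\coprod_kC_k(X)$ are $\coprod_F(U\cap X_F)$, where $C_k(X)$ comes from the faces of codimension $k$. We write their points as $(x,F)$. The projection $\Pi:C(X)\to X$ maps $C(X)^\circ$ bijectively to $X$, identifying $C_k(X)^\circ$ with the {\it depth $k$ stratum\/} $S^k(X)$, an ordinary manifold. Restriction to $F$ gives a morphism $\tM_xX\to\tM_{(x,F)}C(X)$.

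A smooth map $f:X\to Z$ induces an interior map $C(f):C(X)\to C(Z)$ with $\Pi\circ C(f)=f\circ\Pi$. In charts it sends $(x,F)$ to $(f(x),E)$, where $E$ is the set of $s$ for which $\lambda_s\circ f\vert_{X_F}$ is not identically zero near $x$. The functor $C$ preserves products.
\end{dfn}

\begin{dfn}[{\cite[Def.~4.8]{Joyc}}]
\label{def:emb}
An interior map $f:X\to Z$ is an {\it embedding\/} if it is a homeomorphism onto its image and, whenever $x\in S^k(X)$ and $z=f(x)\in S^l(Z)$:
\begin{itemize}
\item[(E1)] the derivative $T_xS^k(X)\to T_zS^l(Z)$ is injective;
\item[(E2)] $\tM_xf$ is injective; and
\item[(E3)] the quotient of $\tM_zZ$ by the image of $\tM_xf$ is torsion-free, that is, the cokernel of $(\tM_xf)^\gp$ is torsion-free.
\end{itemize}
\end{dfn}

The next lemma contains all the analysis in the paper.

\begin{lem}
\label{lem:reg}
Let $X$ be a manifold with g-corners and $\Phi:X\to\R^k$ a smooth function, with $\bd\Phi$ surjective at every point of $V=\Phi^{-1}(0)$. Then each point of $V$ lies in a chart, in some $X_Q\times\R^{d-k}\times\R^k$, in which $\Phi$ is the projection to $\R^k$.
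\end{lem}

\begin{proof}
Take a chart in $X_Q\times\R^d$ centred at the point, with $Q$ toric. Near the point, $\Phi(x,y)=\varphi\bigl(\lambda_{q_1}(x),\ldots,\lambda_{q_N}(x),y\bigr)$ for some $q_i\in Q$ and some function $\varphi(\xi,y)$ smooth on an open subset of $\R^N\times\R^d$. Every $v\in\Hom(Q^\gp,\R)$ fixes $\delta_0$, so the hypothesis says that $\partial\varphi/\partial y$ has rank $k$ at the point. Reorder $y=(y',y'')$ so that $\partial\varphi/\partial y''$ is invertible there. By the inverse function theorem,
\begin{equation*}
(\xi,y',y'')\longmapsto\bigl(\xi,y',\varphi(\xi,y',y'')\bigr)
\end{equation*}
is a local diffeomorphism. It fixes $\xi$, so it and its inverse induce mutually inverse maps between open subsets of $X_Q\times\R^d$. These preserve every $\lambda_q$ and have smooth components in $\R^d$, so they are interior.
\end{proof}

The following can be read off from these charts. The set $V$ is a manifold with g-corners of dimension $\dim X-k$. A map into $V$ is smooth, or interior, exactly when it is so as a map into $X$. We have $\tM_xV=\tM_xX$. Finally, $C_i(V)$ and $S^i(V)$ are regular zero sets of $\Phi$ in $C_i(X)$ and $S^i(X)$, and in particular $V^\circ=V\cap X^\circ$.

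\section{Transversality and fibre products}
\label{s3}

\begin{dfn}[{\cite[Def.~4.24]{Joyc}}]
Interior maps $g:X\to Z$ and $h:Y\to Z$ are {\it b-transverse\/} if $\bT_xg\oplus\bT_yh$ maps onto $\bT_zZ$ whenever $g(x)=h(y)=z$. They are {\it c-transverse\/} if, in addition, at all such points $\bN_xg\oplus\bN_yh$ maps onto $\bN_zZ$, and the submonoid $\tM_xX\times_{\tM_zZ}\tM_yY$ lies in no proper face of $\tM_xX\times\tM_yY$.
\end{dfn}

Here is Joyce's theorem \cite[Th.~4.27]{Joyc}, with a formula for $\tM W$ added. We prove it in \S\ref{s41}.

\begin{thm}
\label{thm:b}
Let $g:X\to Z$, $h:Y\to Z$ be b-transverse interior maps of manifolds with g-corners. Put
\begin{equation*}
W^\circ=\bigl\{(x,y)\in X^\circ\times Y^\circ:g(x)=h(y)\bigr\},
\end{equation*}
and let $W$ be its closure in $X\times Y$. Then $W$ can be made a manifold with g-corners, with interior $W^\circ$ and dimension $\dim X+\dim Y-\dim Z$, so that the inclusion $W\hookrightarrow X\times Y$ is an interior embedding and $W$, with its projections to $X$ and $Y$, is a fibre product $X\times_ZY$ in $\Mangcin$.

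For $(x,y)\in W$ and $z=g(x)$, the inclusion identifies
\begin{equation}
\tM_{(x,y)}W=\tM_xX\times_{\tM_zZ}\tM_yY.
\label{eq:MW}
\end{equation}
\end{thm}

According to \cite[Th.~4.28]{Joyc}, if $g,h$ are c-transverse then this $W$ is a fibre product in $\Mangc$ too, and $C(W)$ is the fibre product of $C(X)$ and $C(Y)$ over $C(Z)$. Both assertions fail for a piece of the Whitney umbrella.

\begin{ex}
\label{ex:counter}
Let $X=Z=[0,\infty)$ and $Y=[0,\infty)^2$, with
\begin{equation*}
g(x)=x^2,\qquad h(y_1,y_2)=y_1^2y_2.
\end{equation*}
Then $\bT g$ is multiplication by $2$, so $g,h$ are b-transverse. Over $z>0$ all the monoids $\tM$ vanish. Over $z=0$ the map $\bN_0g$ is surjective, and $\tM_xX\times_{\tM_zZ}\tM_yY$ is the set of solutions in $\N^3$ of $2\rho_0=2\rho_1+\rho_2$, with $\rho_i=0$ if $y_i\ne0$. It contains $(1,1,0)$ if only $y_1$ vanishes, $(1,0,2)$ if only $y_2$ vanishes, and $(2,1,2)$ if both do. So it lies in no proper face, and $g,h$ are c-transverse.

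If interior functions $x,y_1,y_2$ on any $T$ satisfy $x^2=y_1^2y_2$, then $t=x/y_1$ is interior by Lemma \ref{lem:root}(b). Hence the fibre product in $\Mangcin$ is $W=[0,\infty)^2$, mapping to $X\times Y$ by
\begin{equation*}
(y_1,t)\longmapsto(x,y_1,y_2)=(y_1t,\,y_1,\,t^2).
\end{equation*}
Now consider the smooth map $[0,\infty)\to X\times Y$ given by $\tau\mapsto(0,0,\tau)$. Its compositions with $g$ and $h$ are both zero. Its only lift to $W$ is $\tau\mapsto(0,\sqrt\tau)$, which is not smooth. So $W$ is not a fibre product in $\Mangc$, and by Theorem \ref{thm:c}(c) below there is none.

Likewise, the boundary face $\{y_1=0\}$ of $W$ maps to the component $\{0\}\times\{y_1=0\}$ of $C(X)\times_{C(Z)}C(Y)$ by $t\mapsto t^2$, which is not a diffeomorphism.
\end{ex}

The missing hypothesis is as follows.

\begin{dfn}
We say that $g,h$ satisfy the {\it extension condition\/} if, whenever $\check x\in C(X)$ and $\check y\in C(Y)$ have the same image $\check z\in C(Z)$, the restriction morphism
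\begin{equation}
\tM_xX\times_{\tM_zZ}\tM_yY\longrightarrow\tM_{\check x}C(X)\times_{\tM_{\check z}C(Z)}\tM_{\check y}C(Y)
\label{eq:ext}
\end{equation}
is surjective. Here $x,y,z$ are the images of $\check x,\check y,\check z$ under $\Pi$.
\end{dfn}

In Example \ref{ex:counter}, at the origin of the face $x=y_1=0$, the morphism \eqref{eq:ext} is $(\rho_0,\rho_1,\rho_2)\mapsto\rho_2\in\N$, and its image is $2\N$.

The next theorem is proved in \S\ref{s42}. In it, $C_j^l(X)$ denotes the open and closed subset $C_j(X)\cap C(g)^{-1}(C_l(Z))$ of $C_j(X)$, and similarly for $C_k^l(Y)$.

\begin{thm}
\label{thm:c}
Let $g,h$ be c-transverse, and let $W$ be as in Theorem \ref{thm:b}.
\smallskip

\noindent{\bf(a)} $W=\{(x,y)\in X\times Y:g(x)=h(y)\}$.
\smallskip

\noindent{\bf(b)} $C(g),C(h)$ are c-transverse, and so have a fibre product $\check W$ in $\cMangcin$. The natural interior map $\kappa:C(W)\to\check W$ is a homeomorphism, and a diffeomorphism on interiors. It restricts to homeomorphisms
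\begin{equation}
C_i(W)\longrightarrow\coprod_{j,k,l\ge0:\;i+l=j+k}C_j^l(X)\times_{C_l(Z)}C_k^l(Y).
\label{eq:graded}
\end{equation}

\noindent{\bf(c)} The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $g,h$ have a fibre product in $\Mangc$;
\item[{\rm(ii)}] $W$, with its projections, is a fibre product of $g,h$ in $\Mangc$;
\item[{\rm(iii)}] $\kappa$ is a diffeomorphism;
\item[{\rm(iv)}] $g,h$ satisfy the extension condition.
\end{itemize}
When they hold, $C(W)$ is a fibre product $C(X)\times_{C(Z)}C(Y)$ in both $\cMangc$ and $\cMangcin$, and the maps \eqref{eq:graded} are diffeomorphisms.
\end{thm}

Thus all the conclusions of \cite[Th.~4.28]{Joyc} hold precisely under the extension condition. For this it is enough that the surjectivity required of $\bN g\oplus\bN h$ should hold over $\Z$, as we show in \S\ref{s43}.

\begin{cor}
\label{cor:Z}
Suppose $g,h$ are c-transverse, and $(\tM_xg)^\gp\oplus(\tM_yh)^\gp$ maps onto $(\tM_zZ)^\gp$ whenever $g(x)=h(y)=z$. Then $g,h$ satisfy the extension condition.
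\end{cor}

\begin{rem}
\label{rem:lit}
{\bf(a)} For manifolds with ordinary corners, Kottke and Melrose \cite[\S9--\S11]{KoMe} had earlier described b-transverse fibre products as binomial varieties, with the monoids \eqref{eq:MW}, and obtained a universal property when these monoids are free. Gillam and Molcho \cite{GiMo} prove a related result, that log smooth maps of log differentiable spaces are stable under base change. Kottke \cite{Kott} uses Joyce's fibre products to pull back blow-ups. The first assertion of Theorem \ref{thm:c}(b) is \cite[Th.~4.26]{Joyc}. Our proof that (ii)$\Leftrightarrow$(iii) uses the observation of Francis-Staite and Joyce \cite{FrJo} that $C$ is a right adjoint.
\smallskip

\noindent{\bf(b)} The step of \cite{Joyc} which fails in Example \ref{ex:counter} is \cite[Cor.~4.11]{Joyc}, that a smooth map $f$ with image in an embedded submanifold factors smoothly through it. This rests on \cite[Th.~4.10(iv)]{Joyc}, whose proof uses $\tM f$, and so needs $f$ to be interior. Only interior maps are involved in \cite[Th.~4.27]{Joyc}. As $g$ is a b-fibration, the example also contradicts \cite[Cor.~4.30]{Joyc}. We have not seen this noted elsewhere; \cite[Th.~4.28]{Joyc} is quoted in \cite[\S6.7]{FrJo}.

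The example shows too that $C(f)$ need not satisfy (E1)--(E3) when $f$ does, contrary to a comment in \cite[Def.~4.8]{Joyc}. Definition \ref{def:emb} is the definition given there for interior maps.
\end{rem}

\section{Proofs of theorems in \S\ref{s3}}
\label{s4}

Throughout, $M=X\times Y$, and $a,a':M\to Z$ are the interior maps $a(x,y)=g(x)$ and $a'(x,y)=h(y)$. B-transversality says that $\bT_ma-\bT_ma'$ is surjective whenever $a(m)=a'(m)$.

\subsection{Proof of Theorem \ref{thm:b}}
\label{s41}

\noindent{\bf Step 1: a regular level set.} Fix $m_0\in M$ with $a(m_0)=a'(m_0)=z$. Choose a chart $U\subseteq X_P$ on $M$ centred at $m_0$, and a chart in $X_S$ on $Z$ centred at $z$. Apply Lemma \ref{lem:root}(a) and shrink $U$, using that $S$ is finitely generated. This gives
\begin{equation}
\lambda_s\circ a=e^{u_s}\lambda_{\alpha(s)},\qquad\lambda_s\circ a'=e^{u'_s}\lambda_{\alpha'(s)}\qquad\text{on $U$, for all $s\in S$,}
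\label{eq:local}
\end{equation}
where $\alpha(s),\alpha'(s)\in P_0$ and the smooth functions $u_s,u'_s$ are additive in $s$, by uniqueness. Put $\beta=\alpha-\alpha'$ and $\theta_s=u'_s-u_s$, and extend these additively to $s\in S^\gp$. Define
\begin{equation*}
R=\bigl\{r\in P^\gp:nr=p+\beta(s)\text{ for some $n\ge1$, $p\in P$, $s\in S^\gp$}\bigr\}.
\end{equation*}
By (M1), $R$ is weakly toric. It contains $P$, it has $R^\gp=P^\gp$, and every $\beta(s)$ is a unit of $R$. Restriction to $P$ gives an interior map $\mu:X_R\to X_P$, which identifies the interiors and satisfies $\mu(e^v\tilde m)=e^v\mu(\tilde m)$. Define a smooth function
\begin{equation*}
\Phi:\mu^{-1}(U)\to\Hom(S^\gp,\R),\qquad\Phi(s)=\log\lambda_{\beta(s)}-\theta_s\circ\mu,
\end{equation*}
and put $V=\Phi^{-1}(0)$. From \eqref{eq:local} and \eqref{eq:diff} we get
\begin{equation*}
\lambda_s\circ a\circ\mu=e^{\Phi(s)}\cdot(\lambda_s\circ a'\circ\mu),\qquad
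\bd\Phi\vert_{\tilde m}=\bT_{\mu(\tilde m)}a-\bT_{\mu(\tilde m)}a'.
\end{equation*}
The first identity shows that $a=a'$ on $\mu(V)$, and that $\mu(V\cap X_R^\circ)=W^\circ\cap U$. The second then shows that $\bd\Phi$ is surjective along $V$. By Lemma \ref{lem:reg}, $V$ is a manifold with g-corners of dimension $\dim M-\dim Z$, with $V^\circ=V\cap X_R^\circ$.

For $r\in R$, write $nr=p+\beta(s)$ as above. Since $\Phi=0$ on $V$, we have
\begin{equation}
\lambda_r=\bigl(e^{\theta_s}\lambda_p\bigr)^{1/n}\circ\mu\qquad\text{on $V$.}
\label{eq:star}
\end{equation}
Also, every face $G$ of $R$ contains the units $\beta(s)$, so
\begin{equation}
r\in G\quad\Longleftrightarrow\quad p\in G\cap P.
\label{eq:face}
\end{equation}

\noindent{\bf Step 2: $\mu\vert_V$ is an embedding with image $W\cap U$.} By \eqref{eq:star}, each coordinate $\lambda_r$ on $V$ is the pullback of a continuous function on $U$. So $\mu:V\to U$ is injective. It is also proper, as the preimage of a compact set is closed in $X_R$ and has bounded coordinates. Hence it is a homeomorphism onto a closed subset of $U$. Since $V^\circ$ is dense in $V$, this subset is the closure of $W^\circ\cap U$ in $U$, which is $W\cap U$.

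Let $\tilde m\in V$ have support $G$, so that $m=\mu(\tilde m)$ has support $G\cap P$. The stratum of $V$ through $\tilde m$ is locally a submanifold of $X_G^\circ$. For $r\in G$ we have $\lambda_p(m)>0$ in \eqref{eq:star}, so $\lambda_r\vert_V$ is the pullback of a function smooth near $m$. These $\lambda_r$ include coordinates on $X_G^\circ$, which proves (E1). Next, the definition of $R$ and \eqref{eq:face} give
\begin{equation*}
\tM_{\tilde m}V=\{\rho\in R^\vee:\rho\vert_G=0\}=\{\rho\in\tM_mM:\rho\circ\beta=0\},
\end{equation*}
and $\tM_{\tilde m}\mu$ is the inclusion. This proves (E2) and \eqref{eq:MW}. By (M4), this monoid generates the group of all $\rho\in\Hom(P^\gp,\Z)$ vanishing on $G$. The quotient of $\Hom(P^\gp,\Z)$ by that group is torsion-free, which proves (E3).
\smallskip

\noindent{\bf Step 3: the local universal property.} Let $f:T\to U$ be interior, with $a\circ f=a'\circ f$. Then $f(T^\circ)\subseteq W^\circ\cap U=\mu(V^\circ)$. For $r\in R\subseteq P^\gp$, the function $\lambda_r\circ f$ on $T^\circ$ is a ratio of two interior functions on $T$. By \eqref{eq:star}, its $n$th power extends to the interior function $(e^{\theta_s}\lambda_p)\circ f$. So $\lambda_r\circ f$ extends to an interior function on $T$, by Lemma \ref{lem:root}(b).

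As $T^\circ$ is dense, these extensions are multiplicative in $r$, and define an interior map $\tilde f:T\to X_R$ with $\mu\circ\tilde f=f$ and $\Phi\circ\tilde f=0$. Thus $f$ factors through an interior map $T\to V$.
\smallskip

\noindent{\bf Step 4: gluing.} Since $a=a'$ on $W$ by continuity, the sets $U$ cover $W$. Step 2 makes each $W\cap U\cong V$ a manifold with g-corners. Given two such sets $U_1,U_2$, apply Step 3 for $U_2$ to the inclusion of $W\cap U_1\cap U_2$, with its structure from $U_1$. This shows that the identity map from the first structure to the second is interior. By symmetry the two structures agree. So $W$ is a manifold with g-corners of dimension $\dim M-\dim Z$ with interior $W^\circ$, embedded in $M$.

Finally, let $f:T\to M$ be interior with $a\circ f=a'\circ f$. It maps $T^\circ$ into $W^\circ$, and hence $T$ into $W$. By Step 3 it is interior as a map to $W$. This factorization is unique because $W\to M$ is injective. So $W$ is a fibre product in $\Mangcin$.\qed

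\subsection{Proof of Theorem \ref{thm:c}}
\label{s42}

Use the notation of \S\ref{s41}, at any $m_0$ with $a(m_0)=a'(m_0)$. As the charts are centred, $\tM_{m_0}M=P^\vee$, and $\alpha,\alpha'$ vanish on $S^\times$. The difference $\bN_{m_0}a-\bN_{m_0}a'$ is the transpose of $\beta:S^\gp/S^\times\to P_0^\gp$. So by (M3), the two additional conditions for c-transversality at $m_0$ are:
\begin{itemize}
\item[(C1)] $\Ker\beta=S^\times$;
\item[(C2)] there is $\sigma\in P^\vee$ with $\sigma\circ\beta=0$ which is positive on $P\setminus P^\times$.
\end{itemize}
To obtain $\sigma$, choose for each non-unit generator $p$ of $P$ some $\rho\in P^\vee$ with $\rho\circ\beta=0$ and $\rho(p)>0$, and add these.
\smallskip

\noindent{\bf Part (a).} We must show that $m_0\in W$. For $s\in S^\times$, evaluating \eqref{eq:local} at $m_0$ gives $\theta_s(m_0)=0$. So by (C1) there is a morphism $v:P_0^\gp\to\R$ with $v(\beta(s))=\theta_s(m_0)$ for all $s\in S^\gp$. Extend $v$ to $P^\gp$ by $v=\log m_0$ on $P^\times$. The element $\sigma$ of (C2) lies in $R^\vee$, so we may define $\tilde m_0\in X_R$ by
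\begin{equation*}
\tilde m_0(r)=e^{v(r)}\text{ if $\sigma(r)=0$,}\qquad\tilde m_0(r)=0\text{ if $\sigma(r)>0$.}
\end{equation*}
Then $\mu(\tilde m_0)=m_0$ and $\Phi(\tilde m_0)=0$, so $m_0\in\mu(V)\subseteq W$. Note that $\supp\tilde m_0=R^\times$, by \eqref{eq:face}.
\smallskip

\noindent{\bf Part (b).} Let $(m_0,F)$ be a point of $C(M)=C(X)\times C(Y)$ at which $C(a)$ and $C(a')$ agree. This means that $\alpha^{-1}(F)$ and $\alpha'^{-1}(F)$ are the same face $E$ of $S$. In the centred charts $X_F$ and $X_E$, the maps $C(a),C(a')$ are given by \eqref{eq:local} for $s\in E$. So $\bT C(a)-\bT C(a')$ sends $v\vert_F$ to $(\bT a-\bT a')(v)\vert_E$, and is surjective. Conditions (C1) and (C2) hold for $\beta\vert_{E^\gp}$ and $\sigma\vert_F$. Hence $C(g),C(h)$ are c-transverse.

Apply Theorem \ref{thm:b} and (a) to each pair of maps $C_j^l(X)\to C_l(Z)\leftarrow C_k^l(Y)$. We find that
\begin{equation*}
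\check W=\{\check m\in C(M):C(a)(\check m)=C(a')(\check m)\},
\end{equation*}
with the subspace topology, is the fibre product in $\cMangcin$. Applying $C$ to $W\hookrightarrow M$ gives the interior map $\kappa:C(W)\to\check W$.

Over $U$, $\kappa$ is the disjoint union of the maps $\mu:V\cap X_G\to U\cap X_{G\cap P}$, for $G$ a face of $R$. Each is a homeomorphism onto a closed set by Step 2, and distinct faces $G$ give distinct faces $G\cap P$ by \eqref{eq:face}. So $\kappa$ is a homeomorphism onto a closed subset of $\check W$.

By (a), $\Pi$ maps $\check W^\circ\subseteq C(M)^\circ$ injectively into $W$. The composition $\Pi\circ\kappa:C(W)^\circ\to W$ is bijective. So $\kappa(C(W)^\circ)=\check W^\circ$, which is dense, and $\kappa$ is a homeomorphism onto $\check W$. On interiors it is an immersion of ordinary manifolds by (E1). Being a homeomorphism, it is a diffeomorphism there. Comparing dimensions gives
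\begin{equation*}
\dim W-i=(\dim X-j)+(\dim Y-k)-(\dim Z-l),
\end{equation*}
that is, $i+l=j+k$. As $i,j,k,l$ are locally constant on $C(W)$, this holds everywhere, which proves \eqref{eq:graded}.
\smallskip

\noindent{\bf Part (c), (i)$\Leftrightarrow$(ii).} Clearly (ii) implies (i). Suppose $W'$ is a fibre product in $\Mangc$, with its smooth map $f:W'\to M$. Testing with maps from a point and using (a), we see that $f$ is a bijection onto $W$. The universal property gives a smooth map $W\to W'$ inverse to this bijection, so $f:W'\to W$ is a homeomorphism. Then $f^{-1}(M^\circ)$ is dense in $W'$, so no $\lambda_p\circ f$ vanishes on a nonempty open set, and $f$ is interior. By Theorem \ref{thm:b}, $f:W'\to W$ is smooth, and so is a diffeomorphism.
\smallskip

\noindent{\bf(ii)$\Leftrightarrow$(iii).} Every smooth map $f:T\to X$ of manifolds with g-corners lifts through $\Pi$ to an interior map $T\to C(X)$, namely $C(f)\vert_{C_0(T)}$. The lift is unique, since $\Pi$ is injective on $C(X)^\circ$ and $T^\circ$ is dense. Thus smooth maps $T\to X$ correspond to interior maps $T\to C(X)$, naturally in $X$. Applying this to $W,X,Y,Z$, we see that (ii) holds if and only if every interior map $T\to\check W$ factors uniquely through $\kappa$ by an interior map. This is equivalent to (iii).
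\smallskip

\noindent{\bf(iii)$\Leftrightarrow$(iv).} Let $\check m=(m_0,F)\in\check W$, and write $\check m=\kappa(\tilde m_0,G)$, so that $F=G\cap P$. By \eqref{eq:MW} for $W$ and $\check W$, the morphism \eqref{eq:ext} at $\check m$ is restriction to $F$,
\begin{equation}
R^\vee=\{\rho\in P^\vee:\rho\circ\beta=0\}\longrightarrow\tM_{\check m}\check W=\{\nu\in F^\vee:\nu\circ\beta\vert_E=0\}.
\label{eq:ext2}
\end{equation}
It is the composition of $R^\vee\to G^\vee=\tM_{(\tilde m_0,G)}C(W)$, which is surjective by (M4), with $\tM\kappa$. So (iii) implies (iv).

Conversely, suppose \eqref{eq:ext2} is surjective. We show that $\kappa^{-1}$ is interior near $\check m$, that is, that $\lambda_r\circ\kappa^{-1}$ is interior for each $r\in G$. Write $nr=p+\beta(s)$, where $p\in F$ by \eqref{eq:face}. By \eqref{eq:star}, it suffices to show that $(\lambda_p\vert_{\check W})^{1/n}$ is interior near $\check m$.

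In a chart $X_Q$ on $\check W$ centred at $\check m$, write $\lambda_p\vert_{\check W}=e^u\lambda_q$ with $q\in Q_0$. Each $\nu\in Q^\vee=\tM_{\check m}\check W$ is the image of some $\rho\in R^\vee$, so
\begin{equation*}
\nu(q)=\rho(p)=n\rho(r)\in n\Z.
\end{equation*}
These $\nu$ generate $\Hom(Q_0^\gp,\Z)$ by (M4). Hence $q=nq'$ with $q'\in Q_0^\gp$, and $q'\in Q_0$ by saturation. So $(\lambda_p\vert_{\check W})^{1/n}=e^{u/n}\lambda_{q'}$ is interior, as required.
\smallskip

\noindent{\bf The final assertion.} Assume (i)--(iv). Only the universal property of $C(W)$ in $\cMangc$ remains to be proved. A smooth map $T\to C(M)$ on which $C(a)$ and $C(a')$ agree has image in $\check W$. So it factors through a unique continuous map $f:T\to C(W)$, and $\Pi\circ f:T\to W$ is smooth by (ii). Locally $f$ has image in a single piece $V\cap X_G$, where $\lambda_r\circ f=\lambda_r\circ\Pi\circ f$ for all $r\in G$. Hence $f$ is smooth.\qed

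\subsection{Proof of Corollary \ref{cor:Z}}
\label{s43}

We show that \eqref{eq:ext2} is surjective. Given $\nu$ in its target, extend $\nu$ to $\nu':P^\gp\to\Z$, using (M3). Then $\nu'\circ\beta$ vanishes on $E$.

Since $V\cap X_G^\circ$ is dense in $V\cap X_G$, there is a point $m\in W\cap U$ with support $F$, and then $a(m)$ has support $E$. By (M4), the hypothesis at $m$ says that
\begin{equation*}
\Hom(P^\gp/F^\gp,\Z)\longrightarrow\Hom(S^\gp/E^\gp,\Z),\qquad\tau\longmapsto\tau\circ\beta,
\end{equation*}
is surjective. Choose $\tau$ with $\tau\circ\beta=\nu'\circ\beta$. Then $\nu'-\tau$ vanishes on $\beta(S^\gp)$ and equals $\nu$ on $F$, so it is nonnegative on $G$ by \eqref{eq:face}. By (M4), some $\rho\in R^\vee$ agrees with it on $G$, and then $\rho\vert_F=\nu$.\qed

\end{document}
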